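\documentclass[a4paper,leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bV}{\mathbb V}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\fg}{\mathfrak g}
\newcommand{\debar}{\bar\partial}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cliff}{Cliff}

\title[Asymptotic directions of arbitrary rank]{Asymptotic directions of arbitrary rank\\ in the moduli space of curves}
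\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A tangent direction to $\cM_g$ is asymptotic if the second fundamental form of the Torelli map vanishes on it. Colombo, Frediani and Pirola proved that the rank of such a direction is at least the Clifford index of the curve. Here we treat all ranks. For $g\geq1500$ we determine, up to finitely many exceptions, the Hodge generic curves that have an asymptotic direction. They are the trigonal curves and an explicit set of tetragonal curves. We deduce that the curves with an asymptotic direction form a set of real dimension $4g+2$, whose Zariski closure has dimension $2g+2$. We also show that Fermat curves have asymptotic directions, so that no lower bound on the Clifford index is enough to exclude them.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the curvature of the Torelli locus inside $\mathcal A_g$, for the Siegel metric. Let $C$ be a non hyperelliptic curve of genus $g\geq4$, with canonical bundle $K$, and let $I_2$ be the kernel of the multiplication map $\Sym^2H^0(K)\to H^0(K^2)$. At $C$, the second fundamental form of the Torelli map is a linear map
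$$II:I_2\to\Sym^2H^0(K^2).$$
A nonzero $\zeta\in H^1(T_C)$ is an \emph{asymptotic direction} if $II(Q)(\zeta\odot\zeta)=0$ for all $Q\in I_2$. The \emph{rank} of $\zeta$ is the rank of $\cup\zeta:H^0(K)\to H^1(\cO_C)$.

The study of these directions was begun by Colombo, Frediani and Pirola \cite{CFP}, one motivation being that they include the tangent vectors to totally geodesic subvarieties. They note that every curve of genus at most $9$ has an asymptotic direction, and they find examples in every genus on trigonal and bielliptic curves. Their main result \cite[Theorem 1.1]{CFP} says that a deformation of rank less than $\Cliff(C)$ is a combination of Schiffer variations and is not asymptotic. Asymptotic directions in certain spaces of higher Schiffer variations are studied in \cite{Fr}, \cite{FFL} and \cite{La}. These results apply to special tangent directions: the Clifford index is less than $g/2$, while the rank can be as large as $g$.

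Our aim is to drop the condition on the rank. We say that $C$ is \emph{Hodge generic} if the Mumford--Tate group of $H^1(C,\mathbb Q)$ is $GSp_{2g}$. This holds for the very general member of any family with Zariski dense monodromy. We denote by $\hat\eta\in H^0(K_{C\times C}(2\Delta))$ the form of \cite{CFG}, whose definition is recalled in Section \ref{prelim}.

\begin{theorem}[Theorem \ref{main}]\label{intro1}
Let $g\geq1500$. With at most finitely many exceptions, a non hyperelliptic Hodge generic curve $C$ of genus $g$ has an asymptotic direction if and only if one of the following holds:
\begin{enumerate}
\item $C$ is trigonal;
\item there are points $p\neq q$ such that $2p+2q$ is a fibre of a map $C\to\bP^1$ of degree $4$ and $\hat\eta(p,q)=0$.
\end{enumerate}
In particular, all but finitely many Hodge generic curves of genus $g$ with $\Cliff(C)\geq3$ have no asymptotic direction of any rank.
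\end{theorem}

The curves that are not Hodge generic have few moduli. This allows us to compute the size of the whole locus.

\begin{theorem}[Theorem \ref{dimension}]\label{intro2}
Let $g\geq1500$. The non hyperelliptic curves of genus $g$ having an asymptotic direction form a subset of $\cM_g$ of real dimension $4g+2$. Its Zariski closure has dimension $2g+2$, that is, codimension $g-5$.
\end{theorem}

For instance, the Zariski general $k$-gonal curve of such a genus has no asymptotic direction, for every $k\geq4$. The same holds for the Zariski general plane curve of degree at least $57$ (Corollary \ref{families}).

The main step is an upper bound on the rank, valid in every genus. It complements the lower bound of \cite{CFP}.

\begin{theorem}[Theorem \ref{high}]\label{intro3}
For every $g\geq4$, only finitely many Hodge generic curves of genus $g$ have an asymptotic direction whose rank $d$ satisfies $d(d+1)>18g-20$.
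\end{theorem}

The reason is that $II$ depends on the subspace $H^{0,1}(C)$, which does not vary holomorphically. An asymptotic direction of rank $d$ imposes about $d^2/2$ algebraic conditions on this subspace, and there are only about $9g$ parameters with which to satisfy them. The Ax--Schanuel theorem makes this count rigorous along any real analytic arc of curves, and o-minimality then gives finiteness. The remaining ranks are less than $\sqrt{18g}$, and we handle them with vector bundles and Castelnuovo's bound (Theorem \ref{low}).

It is natural to ask whether Theorem \ref{intro1} holds for all curves, or at least whether a large Clifford index excludes asymptotic directions. Both answers are negative.

\begin{theorem}[Theorems \ref{fermat} and \ref{quartic}]\label{intro4}
\leavevmode
\begin{enumerate}
\item The Fermat curve of degree $n\geq5$, which has Clifford index $n-4$, has an asymptotic direction of rank $(\lceil n/2\rceil-1)^2$.
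\item For every odd $g\geq11$ there are infinitely many curves of genus $g$ and gonality $6$ having an asymptotic direction.
\end{enumerate}
\end{theorem}

We do not know whether the finitely many exceptions in Theorem \ref{intro1} exist, and we have no bound on their number. Some lower bound on $g$ is needed, but we do not claim that $1500$ is optimal.

Several ideas come from earlier work. The use of residues and of the Segre--Nagata theorem to study asymptotic directions is taken from \cite{CFP}. The passage from a non surjective multiplication map to a rank two bundle is that of Green and Lazarsfeld \cite{GL}. We use Ax--Schanuel in the form proved by Bakker and Tsimerman \cite{BT}, building on \cite{BCFN}. Its combination with o-minimality is modelled on the study of atypical intersections, as in \cite{DR} and \cite{BKU}. In genus one, functional transcendence for a non holomorphic modular function was considered by Spence \cite{Sp}.

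The paper is organised as follows. Section \ref{prelim} collects the formulas for $II$ that we need. Section \ref{sechigh} contains the proof of Theorem \ref{intro3}. In Section \ref{seclow} we classify the asymptotic directions of low rank on non trigonal curves without irrational pencils. In Section \ref{seclocus} we prove Theorems \ref{intro1} and \ref{intro2}, and in Section \ref{secex} we give the examples.

\section{Preliminaries on the second fundamental form}\label{prelim}

Unless otherwise stated, $C$ is a smooth non hyperelliptic complex projective curve of genus $g\geq4$. For a divisor or a line bundle $M$ we set $r(M)=h^0(M)-1$. Let $z$ be a local coordinate centred at $x$. If a differential $\omega$ has local expression $f(z)dz^k$, we write $\omega(x),\dot\omega(x),\ddot\omega(x)$ for $f(0),f'(0),f''(0)$.

Let $v$ be a meromorphic vector field defined on small discs around finitely many points. Let $\chi$ be a smooth function supported in these discs and equal to $1$ near the points, which include all the poles of $v$. We say that $v$ \emph{represents} the Dolbeault class $[v\,\debar\chi]\in H^1(T_C)$. The classes represented by fields with poles bounded by $D$ form the kernel of $H^1(T_C)\to H^1(T_C(D))$. The Schiffer variation $\xi_x$ is represented by $z^{-1}\partial_z$.

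Let $\zeta=[\Theta]\in H^1(T_C)$. For $\omega\in H^0(K)$ write $\Theta\omega=\gamma_\omega+\debar h_\omega$ with $\gamma_\omega$ harmonic, and set
$$\beta(\omega,\phi)=\int_C\Theta\phi\wedge\partial h_\omega .$$
By Stokes' theorem $\beta$ is a symmetric bilinear form on $H^0(K)$. By \cite[Theorem 2.1]{CPT} (see also \cite[Section 4]{CFP}), $II(Q)(\zeta\odot\zeta)$ equals $\beta(Q)$ up to a nonzero constant. Hence a nonzero $\zeta$ is asymptotic if and only if $\beta(\omega,\phi)$ is a linear function of the product $\omega\phi\in H^0(K^2)$.

\begin{lemma}\label{residue}
Let $\zeta$ be an asymptotic direction, represented by a field $v$ with polar divisor $D$. Then there is a linear form $\nu$ on $H^0(K^2)$ such that
\begin{equation}\label{res}
\sum_{p\in D}\Res_p\,(v\phi)\,d(v\omega)=\nu(\omega\phi)\qquad\text{for all }\omega\in H^0(K(-D)),\ \phi\in H^0(K).
\end{equation}
\end{lemma}

\begin{proof}
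Take $\Theta=v\,\debar\chi$. The function $v\omega$ is holomorphic on the discs, so we can take $h_\omega=\chi\,v\omega$. Then
$$\beta(\omega,\phi)=\int_C(v\omega)(v\phi)\,\debar\chi\wedge\partial\chi+\frac12\int_Cd(\chi^2)\wedge(v\phi)\,d(v\omega).$$
The first integral is a linear function of $\omega\phi$. The second term is $-\pi i$ times the left hand side of \eqref{res}.
\end{proof}

For $x\in C$, let $\hat\eta(x,\cdot)$ be the unique meromorphic $1$-form that has principal part $dz/z^2$ at $x$, has no other pole, and has cohomology class in $H^{0,1}(C)$. These forms glue to a symmetric section $\hat\eta$ of $K_{C\times C}(2\Delta)$, which is invariant under the automorphisms of $C$ \cite[Section 3]{CFG}.

\begin{lemma}\label{reduced}
There is a constant $c\neq0$ with the following property. A nonzero combination $\zeta=\sum a_x\xi_x$ of Schiffer variations at distinct points is asymptotic if and only if there is a linear form $\nu_1$ on $H^0(K^2)$ such that, for all $\omega,\phi\in H^0(K)$,
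\begin{equation}\label{red}
\sum_xa_x^2\,\dot\omega(x)\dot\phi(x)+c\sum_{x\neq y}a_xa_y\,\hat\eta(x,y)\,\omega(x)\phi(y)=\nu_1(\omega\phi).
\end{equation}
\end{lemma}

\begin{proof}
Let $Q=\sum q_{kl}\,\omega_k\otimes\omega_l\in I_2$. By \cite[Theorem 2.2]{CFG} we have, up to nonzero universal constants,
$$II(Q)(\xi_x\odot\xi_x)=\sum q_{kl}\,\dot\omega_k(x)\dot\omega_l(x),\qquad II(Q)(\xi_x\odot\xi_y)=\hat\eta(x,y)\,Q(x,y)$$
for $x\neq y$. So $\zeta$ is asymptotic if and only if the left hand side of \eqref{red} vanishes on $I_2$.
\end{proof}

The next lemma extends the bielliptic example of \cite[Theorem 9.2]{CFP}.

\begin{lemma}\label{tetra}
Let $f:C\to\bP^1$ have degree $4$, and let $2p_k+2q_k$, for $k=1,\dots,s$, be distinct fibres over finite values, with $p_k\neq q_k$. At each of these $2s$ points $x$, choose $z$ so that $f=f(x)+z^2$. Suppose that $\hat\eta(x,y)=0$ for any two distinct such points. Then every nonzero
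\begin{equation}\label{form}
\zeta=\sum_{k=1}^sa_k\,(\xi_{p_k}+i\,\xi_{q_k})
\end{equation}
is asymptotic.
\end{lemma}

\begin{proof}
The residue theorem for $\omega/(f-f(p_k))$ gives
\begin{equation}\label{rel}
\dot\omega(p_k)+\dot\omega(q_k)=0\qquad\text{for all }\omega\in H^0(K).
\end{equation}
Hence the left hand side of \eqref{red} is zero.
\end{proof}

We will also use a case of the Castelnuovo--Severi inequality. If $g>9$ and $C$ is neither hyperelliptic nor bielliptic, then $C$ has at most one map of degree $4$ to $\bP^1$, up to automorphisms of $\bP^1$.

\section{Deformations of high rank}\label{sechigh}

Let $\cM$ be the moduli space of non hyperelliptic curves of genus $g$ with a level $3$ structure. It is smooth, it carries a universal curve, and it is finite over the non hyperelliptic locus of $\cM_g$. So we can prove all our statements on $\cM$. The curves that are not Hodge generic form a countable union of closed algebraic subvarieties of $\cM$.

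The spaces $H=H^1(C,\bC)$ form the de Rham bundle on $\cM$. This is an algebraic vector bundle, and the Gauss--Manin connection $\nabla$ and the subbundle $F=H^{1,0}(C)$ are algebraic. Let $\cL\to\cM$ be the algebraic bundle whose fibre $\cL_C$ is the set of Lagrangian subspaces $L\subset H$ with $L\cap F=0$. Let $U_C\cong\Sym^2F$ be the group of symplectic automorphisms of $H$ acting trivially on $F$ and on $H/F$. It acts simply transitively on $\cL_C$. Thus $\cL_C$ has dimension
$$N=\binom{g+1}2 .$$
The bundle $\cL$ has the real analytic section $\sigma(C)=H^{0,1}(C)$.

\begin{lemma}\label{Xd}
For each $d\geq1$ there is a constructible set $X_d\subset\cL$ with
$$\dim X_d\leq N+9g-9-\binom{d+1}2,$$
such that $C$ has an asymptotic direction of rank $d$ if and only if $\sigma(C)\in X_d$.
\end{lemma}

\begin{proof}
Let $t\mapsto C_t$ be a holomorphic arc in $\cM$ with $C_0=C$ and tangent vector $\zeta$. Let $L\in\cL_C$. In a flat trivialisation, $H^{1,0}(C_t)$ is the graph of a symmetric map $\Phi_L(t):F\to L\cong F^*$, and $\Phi_L'(0)=\cup\zeta$. Consider the condition
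\begin{equation}\label{jet}
\Phi_L''(0)=0 .
\end{equation}
It says that $\nabla_t^2\omega(0)\in F$ for every section $\omega(t)$ of $F$ along the arc with $\nabla_t\omega(0)\in L$. So it is an algebraic condition on $L$ and on the $2$-jet of the arc. We define $X_d$ to be the set of pairs $(C,L)$ such that \eqref{jet} holds for some $2$-jet whose tangent vector has rank $d$.

For $L=H^{0,1}(C)$, the symmetric maps $F\to L$ give the Harish-Chandra coordinates on the Siegel space. In these coordinates $\Phi\mapsto-\Phi$ is an isometry, so the Christoffel symbols vanish at the origin. Hence the value of the second fundamental form on $\zeta$ is the class of $\Phi_L''(0)$ in $\Sym^2F^*/H^1(T_C)=I_2^*$. By changing the arc and keeping $\zeta$ fixed, we can add any element of $H^1(T_C)$ to $\Phi_L''(0)$. So $\zeta$ is asymptotic if and only if \eqref{jet} holds, with $L=\sigma(C)$, for some arc tangent to $\zeta$.

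To bound the dimension, fix a $2$-jet and replace $L$ by its translate under $B\in\Sym^2F$. Then $\Phi_L$ becomes $\Phi_L(1-B\Phi_L)^{-1}$, so $\Phi_L''(0)$ changes by $2\zeta B\zeta$. If $\zeta$ has rank $d$, the linear map $B\mapsto\zeta B\zeta$ has rank $\binom{d+1}2$. So the solutions $L$ of \eqref{jet}, if there are any, have codimension $\binom{d+1}2$ in $\cL_C$. The $2$-jets of arcs in $\cM$ form a variety of dimension $9g-9$, and the bound follows.
\end{proof}

\begin{lemma}\label{cells}
If $X\subset\cL$ is constructible, then $\sigma^{-1}(X)$ is a finite union of connected real analytic submanifolds of $\cM$.
\end{lemma}

\begin{proof}
By \cite[Theorem 1.2]{BM}, the flat and the algebraic coordinates on the de Rham bundle give the same $\mathbb R_{\rm an,exp}$-definable structure. Complex conjugation is definable in flat coordinates, so $\sigma$ is definable. Therefore $\sigma^{-1}(X)$ is definable, and it has an analytic cell decomposition by \cite{DM}.
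\end{proof}

We call these submanifolds \emph{cells}. We will use the following case of the main theorem of \cite{BT}.

\begin{theorem}[Ax--Schanuel]\label{AS}
Let $\bV$ be a polarised integral variation of Hodge structure on a smooth irreducible variety $Z$, and let $z_0\in Z$. Assume that the Zariski closure $G$ of the monodromy group is connected. Let $\Omega\to Z$ be the algebraic $G$-torsor whose fibre $\Omega_z$ consists of the isomorphisms $V_z\to V_{z_0}$ given by a parallel transport followed by an element of $G$. Let $W$ be a germ of complex submanifold of $Z$ at $z_0$, Zariski dense in $Z$, and let $\widetilde W\subset\Omega$ be its lift by parallel transport. Then the Zariski closure of $\widetilde W$ has dimension at least $\dim W+\dim G$.
\end{theorem}

If $\sigma$ were transverse to $X$, then $\sigma^{-1}(X)$ would have real dimension $2(\dim X-N)$. We show that this bound holds for every $X$ on the cells of positive dimension that contain a Hodge generic curve.

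\begin{proposition}\label{trans}
Let $X\subset\cL$ be constructible. Let $Y\subset\sigma^{-1}(X)$ be a connected real analytic submanifold of $\cM$ of dimension $n\geq1$ that contains a Hodge generic curve. Then
$$n\leq2(\dim X-N).$$
\end{proposition}

\begin{proof}
We may assume that $X$ is closed. Set $e=\dim X-N$, and let $S$ be the Zariski closure of $Y$, which is irreducible. Over a dense open set $S^\circ\subset S$, the fibres of $X$ have codimension at least
$$\delta=\dim S-e$$
in the fibres of $\cL$.

We denote complex conjugate varieties by a superscript $c$. The curve $C^c$ is the surface underlying $C$ with the opposite complex structure. The conjugate of the point $\sigma(C)\in\cL$ is the point $H^{0,1}(C^c)\in\cL^c$. The identity of the surface gives a linear isomorphism
$$\kappa_C:H^1(C^c,\bC)\to H^1(C,\bC),$$
which changes the sign of the cup product and exchanges the two Hodge types.

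The map $C\mapsto(C,C^c)$ embeds $Y$ as a totally real submanifold $Y'$ of $\cM\times\cM^c$. Let $Z$ be the Zariski closure of $Y'$. It is irreducible and it dominates $S$ and $S^c$. We shrink $Z$ so that it is smooth and contained in $S^\circ\times(S^\circ)^c$, and we choose $z_0=(C_0,C_0^c)\in Y'\cap Z$. The complexification $W$ of $Y'$ at $z_0$ is a germ of complex submanifold of $Z$ of dimension $n$, and it is Zariski dense in $Z$.

Let $\bV_1,\bV_2$ be the variations of weight one on $Z$ coming from the two factors. For $z\in Z$ and $k=1,2$, we write $F_k$, $\cL_k$, $U_k$ for the spaces $F$, $\cL_C$, $U_C$ attached to the $k$-th curve. After passing to a finite \'etale cover of $Z$, the algebraic monodromy group $G$ of $\bV_1\oplus\bV_2$ is connected. The very general curve of $S$ is Hodge generic, and so is its conjugate. By \cite[Theorem 1]{An}, the algebraic monodromy group of each $\bV_k$ is normal in $Sp_{2g}$. It is not trivial, since $\dim S\geq1$ and so the period map is not constant. Thus $G\subset Sp_{2g}\times Sp_{2g}$ surjects onto both factors.

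Let $\Omega$ be the torsor of Theorem \ref{AS}. A point of $\Omega_z$ is a pair $(\varphi_1,\varphi_2)$ of isomorphisms $\varphi_k:V_{k,z}\to V_{k,z_0}$. To it we attach
$$\psi=\varphi_1^{-1}\kappa_{C_0}\varphi_2:V_{2,z}\to V_{1,z}.$$
On the open set $\Omega^\circ$ where $\psi F_2\cap F_1=0$ we get algebraic maps
$$\Psi_1=\psi F_2\in\cL_1,\qquad\Psi_2=\psi^{-1}F_1\in\cL_2 .$$
The isomorphisms $\kappa_C$ are flat along $Y'$. So at the point of $\widetilde W$ over $(C,C^c)\in Y'$ we have $\psi=\kappa_C$, hence $\Psi_1=\sigma(C)\in X$ and $\Psi_2=\sigma(C)^c\in X^c$. Since $W$ is the complexification of $Y'$, it follows that $\widetilde W$ is contained in
$$\Sigma=\Psi_1^{-1}(X)\cap\Psi_2^{-1}(X^c).$$
Theorem \ref{AS} gives $\dim\Sigma\geq n+\dim G$, that is,
\begin{equation}\label{count}
n\leq\dim Z-\operatorname{codim}_\Omega\Sigma .
\end{equation}
By Goursat's lemma there are two cases.

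\emph{Case 1: $G=Sp_{2g}\times Sp_{2g}$.} The group $U_1\times U_2$ acts on $\Omega_z^\circ$ by $\varphi_k\mapsto\varphi_ku_k^{-1}$. The map $(\Psi_1,\Psi_2):\Omega_z^\circ\to\cL_1\times\cL_2$ is equivariant, and the action on the target is transitive. Hence $\Sigma$ has codimension at least $2\delta$. By \eqref{count} we get $n\leq2\dim S-2\delta=2e$.

\emph{Case 2: the Lie algebra of $G$ is the graph of an automorphism of $\mathfrak{sp}_{2g}$.} Every such automorphism is inner, so $\bV_1$ and $\bV_2$ are isomorphic irreducible complex local systems. By the theorem of the fixed part, $\Hom(\bV_2,\bV_1)$ is a rational Hodge structure of weight $0$. It has dimension one, so it has type $(0,0)$. Thus there is an isomorphism $\theta:\bV_2\to\bV_1$ of rational variations of Hodge structure. In particular the two curves over any point of $Z$ have isogenous Jacobians. So $Z\to S$ has countable fibres and $\dim Z=\dim S$.

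Now $\Omega_z$ consists of the pairs $(\varphi_1,\theta_{z_0}^{-1}\varphi_1\theta_z)$, where $\varphi_1$ is any symplectic isomorphism. Since $\theta_zF_2=F_1$, we have
$$\Psi_1=\varphi_1^{-1}\kappa_{C_0}\theta_{z_0}^{-1}\varphi_1F_1 .$$
This map is equivariant for the action $\varphi_1\mapsto\varphi_1u_1^{-1}$ of $U_1$, because $u_1F_1=F_1$. Hence $\Sigma$ has codimension at least $\delta$. By \eqref{count} we get $n\leq\dim S-\delta=e$. As $n\geq1$, this implies $n\leq2e$.
\end{proof}

\begin{theorem}\label{high}
Let $g\geq4$. Only finitely many Hodge generic curves of genus $g$ have an asymptotic direction whose rank $d$ satisfies $d(d+1)>18g-20$.
\end{theorem}

\begin{proof}
For such a $d$, Lemma \ref{Xd} gives $\dim X_d\leq N$. By Proposition \ref{trans}, a cell of $\sigma^{-1}(X_d)$ that contains a Hodge generic curve is a point. There are finitely many cells, and $d\leq g$.
\end{proof}

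\section{Deformations of low rank}\label{seclow}

In this section we fix $d\geq1$ and make the following assumption.
\begin{itemize}
\item[$(*)$] We have $g>9d+9$. The curve $C$ is neither hyperelliptic nor trigonal, and it has no map of degree at least $2$ onto a curve of positive genus.
\end{itemize}

\begin{lemma}\label{series}
\leavevmode
\begin{enumerate}
\item If $D$ is an effective divisor of degree at most $6d$, then $\deg D\geq4r(D)$. If equality holds and $D\neq0$, then $D$ is a sum of fibres of a map $f:C\to\bP^1$ of degree $4$.
\item If $M$ is a line bundle with $\deg M\leq g-1$ and $\deg M-2r(M)\leq d$, then $\deg M\leq2d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a base point free $g^r_e$ with $r\geq1$. If it is not birational, then by $(*)$ it is composed with a map to $\bP^1$ of degree $k\geq4$, and $e\geq kr\geq4r$. If it is birational, then $r\geq2$ and Castelnuovo's bound \cite[Chapter III]{ACGH} reads
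\begin{equation}\label{cast}
g\leq\sum_{j\geq1}\max\{0,\ e-1-j(r-1)\}.
\end{equation}

(1) It is enough to exclude a birational $g^r_e$ with $e\leq6d$ and $e\leq4r$. If $e\geq8$, the nonzero terms in \eqref{cast} are at most $\frac{3e}4,\ \frac e2+1,\ \frac e4+2,\ 3,\ 2,\ 1$. If $e\leq8$, the sum is at most $\binom{e-1}2$. In both cases $g\leq\frac32e+9\leq9d+9$, which contradicts $(*)$.

(2) Set $r=r(M)$. The claim is clear if $r\leq0$. If $r\geq1$ it is enough to show that $\deg M\geq4r$. We may assume that the moving part of $|M|$ is a birational $g^r_e$. If $e\leq3r-2$, then \eqref{cast} gives $g\leq e-1$, which is false. So $\deg M\geq3r-1$. This gives $r\leq d+1$ and $\deg M\leq3d+2\leq6d$, and we apply (1).
\end{proof}

\begin{lemma}\label{sub}
Let $E$ be a rank two bundle with $\det E=K$ and $h^0(E)\geq g+1-d$. Then $E$ has a line subbundle $A$ such that $\deg A\geq2g-2-2d$ and $h^0(A)+h^0(K\otimes A^{-1})\geq g+1-d$.
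\end{lemma}

\begin{proof}
By the Segre--Nagata theorem \cite{Na}, $E$ has a line subbundle $A$ with $\deg A\geq(g-2)/2$. The quotient is $K\otimes A^{-1}$, which gives the second inequality. By Riemann--Roch, both $M=A$ and $M=K\otimes A^{-1}$ satisfy $\deg M-2r(M)\leq d$. One of them has degree at most $g-1$, hence at most $2d$ by Lemma \ref{series}. It is not $A$, because $(g-2)/2>2d$.
\end{proof}

\begin{lemma}\label{support}
Every $\zeta$ of rank $d$ is represented by a vector field whose polar divisor $D$ satisfies
\begin{equation}\label{D}
0<\deg D\leq2d,\qquad h^0(K(-D))+h^0(D)\geq g+1-d .
\end{equation}
\end{lemma}

\begin{proof}
Let $0\to\cO_C\to E\to K\to0$ be the extension with class $\zeta$. Then $h^0(E)=g+1-d$. Take $A\subset E$ as in Lemma \ref{sub}. Since $\Hom(A,\cO_C)=0$, the map $A\to K$ is nonzero, and it identifies $A$ with $K(-D)$ for an effective divisor $D$. The extension splits over $K(-D)$. So $\zeta$ is represented by a field with polar divisor $D_0\leq D$, and $D_0\neq0$ because $\zeta\neq0$.

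The inclusion $K(-D_0)\to K$ also lifts to $E$. This lift extends the inclusion of $A$, again because $\Hom(A,\cO_C)=0$. As $A$ is a subbundle, $D_0=D$.
\end{proof}

\begin{proposition}\label{local}
Let $v$ be a vector field whose polar divisor $D$ satisfies \eqref{D}, and let $\nu$ satisfy \eqref{res}. Then:
\begin{enumerate}
\item $D=\sum_{k=1}^s(p_k+q_k)$, where $p_k\neq q_k$ and the divisors $2p_k+2q_k$ are distinct fibres of a map $f:C\to\bP^1$ of degree $4$. Moreover $r(2D)=s$.
\item If $a_xz^{-1}\partial_z$ is the polar part of $v$ at $x\in D$, there are constants $b_x,c_x$ such that, for all $\psi\in H^0(K^2)$,
$$\nu(\psi)=\sum_{x\in D}\Big(\tfrac12a_x^2\,\ddot\psi(x)+b_x\dot\psi(x)+c_x\psi(x)\Big).$$
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: $\nu$ is supported on a small divisor.} Set $A=K(-D)$. The restriction of $\nu$ to $H^0(A^2)$ is a class in $H^0(A^2)^*=\Ext^1(A,\cO_C(D))$. Let
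$$0\to\cO_C(D)\to E'\to A\to0$$
be the corresponding extension. The left hand side of \eqref{res} is zero when $\phi\in H^0(A)$. So $\nu$ vanishes on the products of two sections of $A$, which means that the coboundary $H^0(A)\to H^1(\cO_C(D))$ is zero. Thus $h^0(E')\geq g+1-d$ by \eqref{D}.

By Lemma \ref{sub}, $E'$ has a line subbundle of degree at least $2g-2-2d$. This degree exceeds $\deg D$, so the subbundle maps nontrivially to $A$. It is therefore $K(-D')$, for some $D'\geq D$ with $\deg D'\leq2d$. The extension splits over $K(-D')$, so $\nu$ vanishes on $H^0(K^2(-D-D'))$. Hence
$$\nu(\psi)=\sum_{p\in D'}\Res_p\,w\psi$$
for a vector field $w$, defined near $D'$, with poles bounded by $D+D'$.

\emph{Step 2: a global inequality.} Set $v=0$ near the points of $D'$ that are not in $D$. For a local section $\omega$ of $A$ at $p\in D'$, let $P_p(\omega)$ be the principal part of the function
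$$v\big(v\omega\big)-w\omega,$$
where the first term is the derivative of the function $v\omega$ along $v$. Equation \eqref{res} says that $\sum_p\Res_pP_p(\omega)\phi=0$ for all $\omega\in H^0(A)$ and $\phi\in H^0(K)$. So for $\omega\in H^0(A)$, the $P_p(\omega)$ are the principal parts of a meromorphic function on $C$.

Let $\rho_p$ be the rank of the linear map $P_p$. Let $k_p$ be the least integer $k\geq0$ such that $P_p$ vanishes on the sections of $A(-kp)$. Let $l_p$ be the largest pole order in the image of $P_p$. Set
$$\rho=\sum\rho_p,\qquad D_1=\sum k_p\,p,\qquad D_2=\sum l_p\,p .$$
The map $\bigoplus P_p$ is defined on $H^0(A|_{D_1})$ and has rank $\rho$. The image of $H^0(A)$ in $H^0(A|_{D_1})$ has codimension $r(D+D_1)-r(D)$. It is sent into the space of principal parts of sections of $\cO_C(D_2)$, which has dimension $r(D_2)$. Therefore
\begin{equation}\label{global}
\rho\leq r(D_2)+r(D+D_1)-r(D).
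\end{equation}

\emph{Step 3: a local inequality.} Let $m_p$ be the multiplicity of $p$ in $D$. We claim that
\begin{equation}\label{loc}
m_p+k_p+l_p\leq4\rho_p .
\end{equation}
We drop the index $p$. If $m=0$, then $k$, $l$ and $\rho$ all equal the pole order of $w$. So \eqref{loc} holds, with equality only if $w$ has no pole at $p$.

Suppose $m\geq1$. Then $\omega\mapsto h=v\omega$ identifies the stalk of $A$ with $\cO_{C,p}$, and $P(h)$ is the principal part of $v(h)-uh$, where $u=w/v$. If $u$ has a pole of order $n\geq m+2$, then $k=l=\rho=n$ and \eqref{loc} is strict. Otherwise write
$$v=az^{-m}(1+O(z))\,\partial_z,\qquad u=a\alpha z^{-m-1}+O(z^{-m}),$$
with $a\neq0$. Then
$$v(z^j)-uz^j=a(j-\alpha)z^{j-m-1}+O(z^{j-m}).$$
Hence $k,l\leq m+1$ and $\rho\geq m$, and $\rho=m+1$ unless $\alpha\in\{0,\dots,m\}$. If $m\geq2$ or $\rho=m+1$, we get $m+k+l\leq3m+2\leq4\rho$, with equality only if $m=\rho=2$ and $k=l=3$. If $m=\rho=1$, then either $\alpha=0$ and $(k,l)=(2,1)$, or $\alpha=1$ and $(k,l)=(1,2)$.

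This proves \eqref{loc}. It also shows that equality at a point of $D$ forces
\begin{equation}\label{types}
(m+k,\ l)\in\{(5,3),\ (3,1),\ (2,2)\},
\end{equation}
and that $m=\alpha=1$ in the last case. Finally, in all cases $k$ and $l$ are at most the multiplicity of $p$ in $D+D'$. So $\deg D_2\leq4d$ and $\deg(D+D_1)\leq6d$.

\emph{Step 4: conclusion.} By \eqref{global}, Lemma \ref{series}(1) and \eqref{loc},
$$4\rho+4r(D)\leq4r(D_2)+4r(D+D_1)\leq\deg D_2+\deg(D+D_1)\leq4\rho .$$
So $r(D)=0$ and equality holds throughout. In particular $w$ has no poles outside $D$, and $D$, $D+D_1$, $D_2$ have the same support. Both $D+D_1$ and $D_2$ are sums of fibres of a map $f$ of degree $4$. It is the same map for both, since $C$ has at most one.

Consider a fibre of $f$ that meets $D$. All its points lie in $D$. It is not reduced, because $r(D)=0$. Let $p$ be one of its points of multiplicity $e_p\geq2$. Then $e_p$ divides both $m_p+k_p$ and $l_p$. By \eqref{types} we get $e_p=m_p+k_p=2$, so the fibre occurs exactly once in $D+D_1$. Every other point $q$ of the fibre then has multiplicity $m_q+k_q\geq2$. So the fibre is $2p+2q$, and both points are of the last type in \eqref{types}.

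Thus $D$ is as in (1). We also have $D+D_1=2D$, so $r(2D)=\frac14\deg2D=s$. At each $x\in D$ we have $m=\alpha=1$, so $w=uv=a_x^2z^{-3}(1+O(z))\partial_z$. This gives (2).
\end{proof}

\begin{theorem}\label{low}
Assume $(*)$. A deformation $\zeta$ of rank $d$ is asymptotic if and only if it is one of the deformations \eqref{form} of Lemma \ref{tetra}.
\end{theorem}

\begin{proof}
One implication is Lemma \ref{tetra}. Conversely, let $\zeta$ be asymptotic, and take $D$ as in Lemma \ref{support}. By Lemma \ref{residue} and Proposition \ref{local}(1), $D=\sum_{k=1}^s(p_k+q_k)$ and the divisors $2p_k+2q_k$ are fibres of $f$. We may assume that they lie over finite values, and we choose local coordinates as in Lemma \ref{tetra}. Then $\zeta=\sum_{x\in D}a_x\xi_x$ with all $a_x\neq0$. It is represented by the field $v$ equal to $a_xz^{-1}\partial_z$ near $x$.

Let $\nu_1$ be as in Lemma \ref{reduced}. For $\omega\in H^0(K(-D))$ we have $\Res_x(v\phi)\,d(v\omega)=\frac12a_x^2\,\ddot\omega(x)\phi(x)$. It follows from \eqref{red} that the linear form
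$$\nu(\psi)=\sum_{x\in D}\tfrac12a_x^2\,\ddot\psi(x)-\nu_1(\psi)$$
satisfies \eqref{res}. By Proposition \ref{local}(2), $\nu_1$ vanishes on $H^0(K^2(-2D))$.

Since $r(2D)=s$, the $s$ relations \eqref{rel} are the only constraints on the numbers $\omega(x),\dot\omega(x)$, for $x\in D$ and $\omega\in H^0(K)$. We make two choices of $\omega$ and $\phi$. In both, $\omega\phi$ vanishes on $2D$, so the right hand side of \eqref{red} is zero.

First let $x\neq y$ be points of $D$. Choose $\omega$ and $\phi$ with $\omega(x)=\phi(y)=1$, and with all other values and all first derivatives on $D$ equal to zero. Then \eqref{red} gives $\hat\eta(x,y)=0$.

Next choose $\omega=\phi$ vanishing on $D$, with $\dot\omega(p_k)=1$, $\dot\omega(q_k)=-1$ and all other first derivatives on $D$ equal to zero. Then \eqref{red} gives $a_{p_k}^2+a_{q_k}^2=0$. After possibly exchanging $p_k$ and $q_k$, we have $a_{q_k}=ia_{p_k}$.
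\end{proof}

\section{The locus of curves with an asymptotic direction}\label{seclocus}

In this section $g\geq1500$. Let $\cB\subset\cM$ be the set of curves with an asymptotic direction. Let $\cT$ be the trigonal locus, and let $\cQ$ be the set of curves satisfying condition (2) of Theorem \ref{intro1}.

\begin{theorem}\label{main}
We have $\cT\cup\cQ\subset\cB$, and $\cB\setminus(\cT\cup\cQ)$ contains only finitely many Hodge generic curves.
\end{theorem}

\begin{proof}
The Schiffer variation at a ramification point of a $g^1_3$ is asymptotic \cite[Lemma 8.2]{CFP}, so $\cT\subset\cB$. Lemma \ref{tetra} gives $\cQ\subset\cB$.

Let $C\in\cB\setminus\cT$ be Hodge generic and not one of the finitely many curves of Theorem \ref{high}. Then $C$ has an asymptotic direction of rank $d<\sqrt{18g}$. For $g\geq1500$ we have $9\sqrt{18g}+9<g$. The Jacobian of $C$ is simple, so $(*)$ holds. By Theorem \ref{low}, $C\in\cQ$.
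\end{proof}

The proof shows more. For all but finitely many non trigonal Hodge generic curves, the asymptotic directions are exactly those of Lemma \ref{tetra}.

To deal with the other curves we use a theorem of Ciliberto, van der Geer and Teixidor i Bigas \cite{CGT}. It says that an irreducible subvariety of $\cM_g$ whose very general member has $\End(JC)\neq\bZ$ has dimension at most $2g-2$.

\begin{lemma}\label{nongeneric}
A cell that contains no Hodge generic curve lies in a closed algebraic subvariety $S\subset\cM$ that contains no Hodge generic curve. Every such $S$ has dimension at most $2g-2$.
\end{lemma}

\begin{proof}
The first assertion follows from Baire's theorem and analytic continuation. For the second, let $S$ be irreducible and let $C\in S$ be very general. By \cite{CGT} we may assume that $\End(JC)=\bZ$. Then the complex Lie algebra $\fg\subsetneq\mathfrak{sp}_{2g}$ of the Hodge group acts irreducibly on $V=H^1(C,\bC)$, and it is semisimple. By the local Torelli theorem, $\dim S\leq\dim\fg^{-1,1}$.

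Write $V=V_1\otimes\dots\otimes V_k$ according to the simple factors of $\fg$. The Hodge cocharacter has only two weights on $V$, so it has a nonzero component in only one simple factor, say the first. By the minimality of the Hodge group, the Galois group of $\mathbb Q$ permutes the factors transitively. So the $V_j$ have the same dimension. If $k\geq2$, then $\dim\fg^{-1,1}\leq\frac14(\dim V_1)^2\leq g/2$.

If $k=1$, then $V$ is a symplectic minuscule representation of a classical simple Lie algebra \cite[\S1.3]{De}. It is not the standard representation of $\mathfrak{sp}_{2g}$. So it is a middle exterior power of the standard representation of a special linear algebra, or a spin or half spin representation. If $\ell$ is the rank of $\fg$, in each case $2g\geq2^{\ell/2}$. Hence $\dim\fg^{-1,1}\leq\frac12\dim\fg\leq\ell^2+\ell/2<2g-2$.
\end{proof}

\begin{theorem}\label{dimension}
\leavevmode
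\begin{enumerate}
\item The set $\cB\setminus(\cT\cup\cQ)$ is contained in the union of a finite set and of a closed algebraic subset of dimension at most $2g-2$ that contains no Hodge generic curve.
\item The set $\cQ$ has real dimension $4g+2$, and its Zariski closure has dimension $2g+2$.
\end{enumerate}
Consequently $\cB$ has real dimension $4g+2$, and its Zariski closure has dimension $2g+2$.
\end{theorem}

\begin{proof}
Let $\cH$ be the Hurwitz space of triples $(C,p,q)$, where $C\in\cM$, $p\neq q$, and $2p+2q$ is a fibre of a map $C\to\bP^1$ of degree $4$. It is smooth. Such a map has $2g+4$ further ramification points, counted with multiplicity, so $\dim\cH=(2g+5)-3=2g+2$. The map $\cH\to\cM$ has finite fibres over the curves that are not bielliptic. The bielliptic locus has dimension $2g-2$, so its preimage in $\cH$ has dimension at most $2g$.

For $L\in\cL_C$, let $\eta_p^L$ be the form that has principal part $dz/z^2$ at $p$, has no other pole, and has class in $L$. It depends algebraically on $(C,p,L)$, and it equals $\hat\eta(p,\cdot)$ for $L=\sigma(C)$. As $L$ varies in $\cL_C$, it changes by an arbitrary holomorphic form. So the equation $\eta_p^L(q)=0$ defines a hypersurface in each fibre of $\cH\times_\cM\cL\to\cH$. Let $X\subset\cL$ be the image of the union of these hypersurfaces. Then $\cQ=\sigma^{-1}(X)$ and $\dim X\leq N+2g+1$.

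(1) By Lemma \ref{Xd}, $\cB\setminus(\cT\cup\cQ)$ is the preimage under $\sigma$ of a constructible set. So it is a finite union of cells. By Baire's theorem, a cell of positive dimension that contains one Hodge generic curve contains infinitely many. By Theorem \ref{main}, our cells of positive dimension contain none. We conclude by Lemma \ref{nongeneric}.

(2) By Proposition \ref{trans} and Lemma \ref{nongeneric}, every cell of $\cQ$ has dimension at most $4g+2$.

For the lower bound we deform the bielliptic examples of \cite{CFP}. Let $C_0$ be bielliptic, with involution $\tau$. The triples $(C_0,p,\tau p)$ with $p\neq\tau p$ form a smooth holomorphic curve $\Gamma\subset\cH$. The expression $\hat\eta(p,\tau p)$ is a meromorphic quadratic differential on $C_0$, with double poles at the fixed points of $\tau$. So it has an isolated zero at a point of $\Gamma$. Near this point choose coordinates $(t,u)\in\bC\times\bC^{2g+1}$ on $\cH$ with $\Gamma=\{u=0\}$. The real analytic function $\hat\eta(p,q)$ has positive winding number on a small circle $|t|=\varepsilon$ for $u=0$, hence for all small $u$. So it has a zero on each of the corresponding discs. Its zero set therefore has real dimension at least $4g+2$. The bielliptic part of $\cH$ has real dimension at most $4g$, so $\cQ$ also has real dimension at least $4g+2$.

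Let $Y\subset\cQ$ be a connected analytic submanifold of dimension $4g+2$ that avoids the bielliptic locus, and let $S$ be its Zariski closure. By Lemma \ref{nongeneric}, $Y$ contains a Hodge generic curve. The part of $X$ lying over the non bielliptic curves of $S$ has dimension at most $N+\dim S-1$. Proposition \ref{trans} gives $4g+2\leq2(\dim S-1)$, so $\dim S\geq2g+2$. On the other hand $\cQ$ lies in the image of $\cH$. This proves (2).

The last assertion follows, because $\cT$ is algebraic of dimension $2g+1$.
\end{proof}

\begin{corollary}\label{families}
Let $g\geq1500$ and let $S\subset\cM$ be an irreducible subvariety. Assume one of the following:
\begin{enumerate}
\item $\dim S\geq2g+3$;
\item $\dim S\geq1$, $S$ contains a Hodge generic curve, and the general curve of $S$ has Clifford index at least $3$.
\end{enumerate}
Then the curves in a dense Zariski open subset of $S$ have no asymptotic direction.
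\end{corollary}

\begin{proof}
This follows from Theorem \ref{dimension}, since the curves of $\cT\cup\cQ$ have Clifford index at most $2$.
\end{proof}

The first case applies to the $k$-gonal locus for every $k\geq4$. The second applies to smooth plane curves of degree at least $57$, whose monodromy is Zariski dense by \cite{Be}.

\section{Examples of higher Clifford index}\label{secex}

In this section we show that the hypothesis of Hodge genericity cannot be removed from Theorem \ref{intro1}. As in \cite{CFG}, we use the equivariance of $II$ under the automorphisms of the curve.

\begin{theorem}\label{fermat}
Let $n\geq5$ and $m=\lceil n/2\rceil$. The Fermat curve $x^n+y^n=1$ has an asymptotic direction of rank $(m-1)^2$.
\end{theorem}

\begin{proof}
The forms $\omega_{a,b}=x^{a-1}y^{b-n}dx$, with $a,b\geq1$ and $a+b\leq n-1$, are a basis of $H^0(K)$. For the action of $\mu_n\times\mu_n$, the form $\omega_{a,b}$ has weight $(a,b)\in(\bZ/n)^2$. The quadratic differential $\psi=\omega_{1,m-1}\,\omega_{m-1,1}$ has weight $(m,m)$. Choose $\zeta\in H^0(K^2)^*=H^1(T_C)$ that is nonzero on $\psi$ and zero on all the other weight spaces.

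By equivariance, $Q\mapsto II(Q)(\zeta\odot\zeta)$ vanishes on all the weight spaces of $I_2$, except possibly the one of weight $(2m,2m)$. We claim that this weight does not occur in $\Sym^2H^0(K)$. Indeed $2m\equiv0$ or $1$ modulo $n$. So if $\omega_{a,b}\odot\omega_{a',b'}$ had this weight, then $a+a'\geq n$ and $b+b'\geq n$. This is impossible, since $a+b+a'+b'\leq2n-2$. Hence $\zeta$ is asymptotic.

The same inequality shows that $\omega_{a,b}\,\omega_{a',b'}$ has weight $(m,m)$ only if $a+a'=b+b'=m$. In that case the product equals $\psi$. So $\zeta$ pairs $\omega_{a,b}$ with $\omega_{m-a,m-b}$ for $1\leq a,b\leq m-1$, and it is zero on all the other pairs of basis elements. Its rank is $(m-1)^2$.
\end{proof}

\begin{theorem}\label{quartic}
For every odd $g\geq11$ there are infinitely many curves of genus $g$ and gonality $6$, hence of Clifford index at least $3$, that have an asymptotic direction of rank at most $4$.
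\end{theorem}

\begin{proof}
Let $E$ be an elliptic curve. Let $B$ and $B'$ be general reduced divisors on $E$ of degrees $4$ and $g-7$. As $g$ is odd, the degree of $B+2B'$ is divisible by $4$. Let $C\to E$ be a cyclic cover of degree $4$ obtained by extracting a fourth root of $B+2B'$ and normalising. It has genus $g$. Let $x_1,\dots,x_4$ be the points over $B$. There are a generator $\tau$ of the Galois group and local coordinates at these points in which $\tau^*z=iz$.

The quotient $C'=C/\tau^2$ is a double cover of $E$ branched along $B$, so it has genus $3$. It is not hyperelliptic, because no involution of $E$ with rational quotient preserves a general $B$. By the Castelnuovo--Severi inequality, a map $C\to\bP^1$ of degree at most $5$ would factor through $C'$, which is impossible. So $C$ has gonality $6$.

The form $\hat\eta$ is invariant under $\tau\times\tau$, which acts by $i^2=-1$ on the fibre of $K_{C\times C}$ at $(x_k,x_l)$. Hence $\hat\eta(x_k,x_l)=0$ for $k\neq l$. The linear forms $\omega\mapsto\dot\omega(x_k)$ vanish on all the eigenspaces of $\tau$ in $H^0(K)$, except the one with eigenvalue $-1$. That eigenspace consists of the anti-invariant forms on $C'$, and it has dimension $2$. So the four symmetric forms $\dot\omega(x_k)\dot\phi(x_k)$ are linearly dependent. Choose $a_k$, not all zero, with $\sum a_k^2\,\dot\omega(x_k)\dot\phi(x_k)=0$ for all $\omega$ and $\phi$. By Lemma \ref{reduced}, $\sum a_k\xi_{x_k}$ is asymptotic. Varying $E$, we get infinitely many curves.
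\end{proof}

\begin{thebibliography}{BCFN}

\bibitem[An]{An} Y. Andr\'e, \emph{Mumford--Tate groups of mixed Hodge structures and the theorem of the fixed part}, Compositio Math. 82 (1992), 1--24.

\bibitem[ACGH]{ACGH} E. Arbarello, M. Cornalba, P. Griffiths, J. Harris, \emph{Geometry of algebraic curves, Vol. I}, Springer, 1985.

\bibitem[BM]{BM} B. Bakker, S. Mullane, \emph{Definable structures on flat bundles}, arXiv:2201.02144.

\bibitem[BT]{BT} B. Bakker, J. Tsimerman, \emph{Functional transcendence of periods and the geometric Andr\'e--Grothendieck period conjecture}, arXiv:2208.05182.

\bibitem[BKU]{BKU} G. Baldi, B. Klingler, E. Ullmo, \emph{On the distribution of the Hodge locus}, Invent. Math. 235 (2024), 441--487.

\bibitem[Be]{Be} A. Beauville, \emph{Le groupe de monodromie des familles universelles d'hypersurfaces et d'intersections compl\`etes}, Lecture Notes in Math. 1194, Springer, 1986, 8--18.

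\bibitem[BCFN]{BCFN} D. Bl\'azquez-Sanz, G. Casale, J. Freitag, J. Nagloo, \emph{A differential approach to Ax--Schanuel, I}, arXiv:2102.03384.

\bibitem[CGT]{CGT} C. Ciliberto, G. van der Geer, M. Teixidor i Bigas, \emph{On the number of parameters of curves whose Jacobians possess nontrivial endomorphisms}, J. Algebraic Geom. 1 (1992), 215--229.

\bibitem[CFG]{CFG} E. Colombo, P. Frediani, A. Ghigi, \emph{On totally geodesic submanifolds in the Jacobian locus}, Internat. J. Math. 26 (2015), 1550005.

\bibitem[CFP]{CFP} E. Colombo, P. Frediani, G. P. Pirola, \emph{Asymptotic directions in the moduli space of curves}, arXiv:2405.08641.

\bibitem[CPT]{CPT} E. Colombo, G. P. Pirola, A. Tortora, \emph{Hodge--Gaussian maps}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 30 (2001), 125--146.

\bibitem[DR]{DR} C. Daw, J. Ren, \emph{Applications of the hyperbolic Ax--Schanuel conjecture}, Compos. Math. 154 (2018), 1843--1888.

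\bibitem[De]{De} P. Deligne, \emph{Vari\'et\'es de Shimura: interpr\'etation modulaire, et techniques de construction de mod\`eles canoniques}, Proc. Sympos. Pure Math. 33, Part 2 (1979), 247--289.

\bibitem[DM]{DM} L. van den Dries, C. Miller, \emph{On the real exponential field with restricted analytic functions}, Israel J. Math. 85 (1994), 19--56.

\bibitem[FFL]{FFL} D. Faro, P. Frediani, A. Lacopo, \emph{Higher Gaussian maps on the hyperelliptic locus and second fundamental form}, arXiv:2406.17408.

\bibitem[Fr]{Fr} P. Frediani, \emph{Second fundamental form and higher Gaussian maps}, arXiv:2208.14794.

\bibitem[GL]{GL} M. Green, R. Lazarsfeld, \emph{On the projective normality of complete linear series on an algebraic curve}, Invent. Math. 83 (1986), 73--90.

\bibitem[La]{La} A. Lacopo, \emph{Gaussian maps on trigonal curves}, arXiv:2601.16183.

\bibitem[Na]{Na} M. Nagata, \emph{On self-intersection number of a section on a ruled surface}, Nagoya Math. J. 37 (1970), 191--196.

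\bibitem[Sp]{Sp} H. Spence, \emph{Andr\'e--Oort for a nonholomorphic modular function}, arXiv:1607.03769.

\end{thebibliography}

\end{document}
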